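\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\bP{\mathbb{P}}
\def\bE{\mathbb{E}}
\def\cL{\mathcal{L}}
\def\cD{\mathcal{D}}
\def\e{\mathrm{e}}
\def\d{\mathrm{d}}
\def\ind{\mathbf{1}}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Cutoff for the growth-fragmentation equation]{Cutoff for the growth-fragmentation equation\\ with bounded fragmentation rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bernard and Gabriel proved that, when the fragmentation rate is constant for large sizes, the rescaled growth-fragmentation semigroup stays at distance at least $1$ from its limit in the $L^1$ space weighted by the dual eigenfunction. We determine how the convergence takes place in this space. Uniformly over nonnegative data, the distance to equilibrium at time $t$ is essentially twice the weighted mass initially located beyond $\e^{\mu t}$, with an explicit speed $\mu$. The transition has a window of order $\sqrt t$ and a Gaussian profile. For arithmetic kernels the Gaussian shape requires a mild condition on the growth rate, which cannot be dropped. We also show that the operator distance equals $2$, and we find the optimal hypothesis on the kernel for this to hold.
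\end{abstract}

\maketitle

\section*{Introduction}

This article deals with the \emph{growth-fragmentation equation}
\begin{equation}\label{eq:GF}
\partial_tf+\partial_x(\tau f)+Bf=\int_0^1B\Bigl(\frac xz\Bigr)f\Bigl(t,\frac xz\Bigr)\frac{\wp(\d z)}z,\qquad(\tau f)(t,0)=0 .
\end{equation}
It describes particles of size $x>0$ which grow at speed $\tau(x)$ and break at rate $B(x)$. The relative sizes $z\in(0,1)$ of the pieces have mean distribution $\wp$. Typical kernels are $\wp=2\delta_{1/2}$ (mitosis) and $\wp(\d z)=2\,\d z$. The dual operator is
\[\cL\varphi:=\tau\varphi'+B(K\varphi-\varphi),\qquad K\varphi(x):=\int_0^1\varphi(zx)\,\wp(\d z).\]
Large times are governed by the \emph{Perron eigenelements} $(\lambda,G,\phi)$, which solve
\begin{equation}\label{eq:Perron}
\cL^*G=\lambda G,\qquad\cL\phi=\lambda\phi,\qquad G,\phi\geq0,\qquad\int G=\int G\phi=1 .
\end{equation}
The rescaled semigroup $T_tf^{\rm in}:=\e^{-\lambda t}f(t,\cdot)$ acts on $L^1_\phi:=L^1(\phi\,\d x)$, where it is expected to approach the projection $Pf:=\langle f,\phi\rangle G$.

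\medskip

Convergence to $P$ goes back to~\cite{DHT} for bounded sizes, and it was obtained in $L^1_\phi$, without rate, in~\cite{MMP}. Exponential rates for more localized data are given in~\cite{PR,LP,BCGMZ,MS}. Bernard and Gabriel~\cite{BG17} showed that some localization is needed. They proved that
\begin{equation}\label{eq:BG}\forall t\geq0,\qquad\|T_t-P\|\geq1\end{equation}
for the operator norm of $L^1_\phi$, when $B$ is constant at infinity, $\tau$ is polynomially sublinear, and the moments of $\wp$ take arbitrarily large finite values. They obtained the value $2$ when $\wp$ vanishes near $z=0$. Later works prove exponential convergence under more and more general conditions, by quasi-compactness~\cite{BG20}, by Feynman--Kac formulas~\cite{BW,Be19,Ca}, or by Harris-type theorems~\cite{CGY,BCGM,VW}. For bounded rates their estimates are local in the initial size, or involve a weight stronger than $\phi$. To our knowledge the slow convergence behind~\eqref{eq:BG} has not been described.

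\medskip

Our purpose is to replace~\eqref{eq:BG} by an asymptotic formula for $\|T_tf-Pf\|_{L^1_\phi}$ which is uniform over nonnegative data. The formula exhibits a \emph{cutoff} in the sense of Aldous and Diaconis~\cite{AD}. A population of initial size $x\gg1$ stays at almost maximal distance from equilibrium until the time $\mu^{-1}\log x$, and then relaxes within a time of order $\sqrt{\log x}$. We also characterize the kernels for which~\eqref{eq:BG} holds.

Several tools are borrowed. The maximum principle with corrected powers comes from~\cite{PR,DG,BCG,BG17}. The tagged particle and its regeneration are used in~\cite{BW,Be19,Ca}, and the synchronous coupling in~\cite{BCGMZ}. The link between cutoff from distant starting points and concentration of hitting times is due to Mart\'inez and Ycart~\cite{MY}, for countable chains. Gaussian laws in $\log x$ are classical for pure fragmentation~\cite{Be03,DE}. The comparison of a compound sum with one convolution power goes back to Shimura and Watanabe~\cite{SW}.

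\section{Statement of the main results}

We write $\wp_r:=\int_0^1z^r\wp(\d z)$ and $\underline r:=\inf\{r:\wp_r<\infty\}$. The letters $C,c$ denote positive constants which may change from line to line.

\medskip
\noindent{\bf Hypotheses on the coefficients.} The following are assumed throughout.
\begin{itemize}
\item[\bf(H$\tau$)] $\tau$ is continuous and positive on $(0,\infty)$, $1/\tau\in L^1(0,1)$, and $\tau(x)=o(x)$ at infinity.
\item[\bf(H$B$)] $B\geq0$ is bounded and measurable, its essential support is an interval, and $\underline B:=\liminf_{x\to\infty}B(x)>0$. We set $\overline B:=\limsup_{x\to\infty}B(x)$.
\item[\bf(H$\wp$)] $\wp$ is a finite positive measure on $(0,1)$ with $\wp_1=1$.
\end{itemize}

\medskip
\noindent{\bf Perron eigenelements.} The next result is known under closely related assumptions~\cite{DG,Ca,CGY,VW}. We include a short proof in our setting.

\begin{theorem}\label{th:Perron}
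Problem~\eqref{eq:Perron} has a solution such that $\lambda>0$, the function $\phi$ is continuous and positive on $[0,\infty)$, and $\phi(x)\leq C(1+x)$.
\end{theorem}

We always work with the solution constructed in that proof. Some statements require one or both of the following conditions.
\begin{itemize}
\item[\bf(H$k$)] $B(x)\to B_\infty$ as $x\to\infty$, and $\wp_k=1+\lambda/B_\infty$ for some $k>\underline r$ (necessarily $k<1$).
\item[\bf(H$\delta$)] $\tau(x)/x+|B(x)-B_\infty|=O(x^{-\delta})$ at infinity, for some $\delta>0$.
\end{itemize}
In~\cite{BG17}, $\tau$ is $C^1$ with $cx^{\underline\alpha}\leq\tau(x)\leq Cx^\alpha$ at infinity for some $\alpha<1$, the rate $B$ is eventually constant, and $\wp_r\to\infty$ as $r\downarrow\underline r$. \emph{The hypotheses of~\cite{BG17} thus imply all five of ours}, and by uniqueness~\cite[Theorem~1.1]{BG17} the eigenelements are then the same.

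\medskip
\noindent{\bf The cutoff.} Let $\cD$ be the set of $f\geq0$ with $\langle f,\phi\rangle=1$. For $f\in\cD$ put
\[d_t(f):=\tfrac12\|T_tf-G\|_{L^1_\phi}\in[0,1],\qquad m_f(y):=\int_{\e^y}^\infty f\phi\,\d x .\]
Splitting data into positive and negative parts gives $\|T_t-P\|=2\sup_{\cD}d_t$. Under (H$k$) we define
\[\mu:=B_\infty\int_0^1z^k|\log z|\,\wp(\d z),\qquad\varsigma^2:=B_\infty\int_0^1z^k|\log z|^2\,\wp(\d z).\]

\begin{theorem}\label{th:cutoff}
Assume {\rm(H$k$)}. For every $\ep\in(0,\mu)$ there are $C,c>0$ such that, for all $f\in\cD$ and $t\geq0$,
\[m_f\bigl((\mu+\ep)t\bigr)-C\e^{-ct}\leq d_t(f)\leq m_f\bigl((\mu-\ep)t\bigr)+C\e^{-ct}.\]
\end{theorem}

\begin{corollary}\label{co:rates}
Assume {\rm(H$k$)} and let $f\in\cD$.
\begin{enumerate}
\item[(i)] $\|T_t-P\|=2$ for all $t\geq0$.
\item[(ii)] $T_tf\to G$ exponentially fast in $L^1_\phi$ if and only if $\int_1^\infty x^rf\,\d x<\infty$ for some $r>k$.
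\item[(iii)] If $m_f$ is regularly varying, then $\|T_tf-G\|_{L^1_\phi}\sim2m_f(\mu t)$.
\item[(iv)] If $w\geq1$ is nondecreasing and regularly varying, and $\psi(x)=\phi(x)w(\log^+x)$, then $\|T_t-P\|_{L^1_\psi\to L^1_\phi}\sim2/w(\mu t)$.
\end{enumerate}
\end{corollary}

To describe the transition, let $\Phi$ be the standard normal distribution function and
\[\Phi_t(f):=\int_0^\infty\Phi\Bigl(\frac{\log x-\mu t}{\varsigma\sqrt t}\Bigr)f(x)\phi(x)\,\d x .\]
We call $\wp$ \emph{arithmetic} if it is carried by $\{\e^{-j\ell}:j\geq1\}$ for some $\ell>0$.

\begin{theorem}\label{th:Gauss}
Assume {\rm(H$k$)} and {\rm(H$\delta$)}. The terms $o(1)$ below tend to $0$ as $t\to\infty$, uniformly in $f\in\cD$.
\begin{enumerate}
\item[(i)] We have $c\,\Phi_t(f)-o(1)\leq d_t(f)\leq C\,\Phi_t(f)+o(1)$, and the same inequalities hold between $1-\Phi_t(f)$ and $1-d_t(f)$.
\item[(ii)] Suppose that $\wp$ is not arithmetic, or that $\tau$ is $C^1$ with $\tau'(x)\leq Cx^{-\delta}$ for large $x$. Then
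\[d_t(f)=\Phi_t(f)+o(1).\]
\item[(iii)] For $\wp=2\delta_{1/2}$ there are coefficients satisfying the hypotheses of~\cite{BG17} for which the formula in {\rm(ii)} is false.
\end{enumerate}
\end{theorem}

For instance, in case (ii), take data supported in $[x,2x]$ and $t=\mu^{-1}\log x+a\varsigma\mu^{-3/2}\sqrt{\log x}$. Then $\|T_tf-G\|_{L^1_\phi}\to2\Phi(-a)$ as $x\to\infty$.

\medskip
\noindent{\bf The optimal hypothesis on the kernel.} We now drop (H$k$) and (H$\delta$). Define
\begin{gather*}
W_n(x):=K^n\ind_{[0,1]}(x)=\wp^{\otimes n}\{xz_1\cdots z_n\leq1\},\\
\wp_*:=\inf\bigl\{\rho>0:\ \exists n,C,\ \forall m,\ W_m\leq C\rho^mW_n\bigr\},\qquad\inf\emptyset=\infty .
\end{gather*}

\begin{theorem}\label{th:dicho}
\leavevmode
\begin{enumerate}
\item[(i)] If $\wp_*\geq1+\lambda/\underline B$, then $\|T_t-P\|=2$ for all $t\geq0$.
\item[(ii)] If $\wp_*<1+\lambda/\overline B$, then $\|T_t-P\|\leq C\e^{-ct}$.
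\end{enumerate}
In particular, if $B$ has a limit $B_\infty$, then~\eqref{eq:BG} holds if and only if $\wp_*\geq1+\lambda/B_\infty$.
\end{theorem}

Let $\nu$ be the law of $-\log z$ under $\wp/\wp_0$. Following~\cite{SW}, a law $F$ on $[0,\infty)$ with unbounded support is \emph{O-subexponential} if $F*F(y,\infty)=O(F(y,\infty))$ as $y\to\infty$.

\begin{corollary}\label{co:kernels}
We always have $\wp_*\geq\wp_0$ and $\wp_*\geq\sup_{r>\underline r}\wp_r$. For given $\tau$ and $\wp$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\|T_t-P\|=2$ for all $t\geq0$ and every $B$ satisfying {\rm(H$B$)};
\item[(b)] $\wp_*=\infty$;
\item[(c)] no convolution power of $\nu$ is O-subexponential.
\end{enumerate}
\end{corollary}

\noindent{\bf Examples.}
\begin{enumerate}
\item[i)] Every kernel allowed in~\cite{BG17} has $\wp_*=\infty$. For these kernels the norm is $2$ even if $B$ has no limit.
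\item[ii)] Let $\nu$ be proportional to $\sum_j\e^{-j!}\delta_{y_j}$ with $y_j=\e^{j!}$. Then $\underline r=0$, which is excluded in~\cite{BG17}. At $y=ny_j+1$ the tail of $\nu^{*n}$ is $O(\e^{-(j+1)!})$, while that of $\nu^{*(n+1)}$ exceeds $c\,\e^{-(n+1)j!}$. Hence $\wp_*=\infty$.
\item[iii)] If $\nu$ is subexponential, Kesten's bound $\nu^{*m}(y,\infty)\leq C_\ep(1+\ep)^m\nu(y,\infty)$ (see~\cite{FKZ}) gives $\wp_*=\wp_0$. An example is $\wp(\d z)=cz^{-1}(1+|\log z|)^{-2}\d z$. Integrating~\eqref{eq:Perron} gives $\lambda=(\wp_0-1)\int BG$, and here $\int_0^1G>0$. So $\|T_t-P\|=2$ for $B\equiv1$, whereas $\|T_t-P\|\leq C\e^{-ct}$ for $B=1+\ep\ind_{[0,1]}$, however small $\ep>0$ is.
\end{enumerate}

\medskip
\noindent{\bf Structure of the paper.} Section~\ref{sec:phi} constructs and estimates $\phi$. Section~\ref{sec:semigroup} reduces the study of $d_t(f)$ to the descent time of a tagged particle. Theorem~\ref{th:cutoff} is proved in Section~\ref{sec:cutoff}, Theorem~\ref{th:Gauss}(i)--(ii) in Section~\ref{sec:Gauss}, and Theorem~\ref{th:dicho} in Section~\ref{sec:general}. Section~\ref{sec:compl} contains the counterexample and the proof of Corollary~\ref{co:kernels}.

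\section{The dual eigenfunction $\phi$}\label{sec:phi}

\begin{lemma}[Maximum principle]\label{lm:max}
Let $0\leq A<L\leq\infty$ and $p\in\bR$. Let $g\geq0$ be continuous on $[0,L)$ and locally absolutely continuous on $(A,L)$. If $\cL g<pg$ a.e.\ on $(A,L)$, then $g>0$ on $(A,L)$.
\end{lemma}

\begin{proof}
Since $Kg\geq0$, we have $\tau g'<(p+B)g$ a.e. So $g$ would be negative just after any zero.
\end{proof}

For $p\geq0$ let $\varphi_p\in C[0,\infty)$ be the solution of the Volterra equation
\[\varphi_p(x)=1+\int_0^x\frac{(p+B)\varphi_p-BK\varphi_p}{\tau}\,\d y ,\]
so that $\cL\varphi_p=p\varphi_p$. By Picard iteration and Gr\"onwall's lemma, it exists, is unique, and depends continuously on $p$, locally uniformly in $x$. For $p\geq\wp_0\|B\|_\infty$ the Picard iterates are nondecreasing in $x$. We can therefore set
\[\lambda:=\min\{p\geq0:\varphi_p\geq0\},\qquad\phi:=\varphi_\lambda .\]
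The function $\phi$ will be normalized in Section~\ref{sec:semigroup}.

\begin{proposition}\label{pr:phi}
We have $\phi>0$, $\lambda>0$ and $\phi(x)\leq C(1+x)$.
\end{proposition}

\begin{proof}
\emph{Step 1: Positivity.} Suppose that $x_0$ is the first zero of $\phi$. From $\tau\phi'\leq(\lambda+B)\phi$ we get $\phi=0$ on $[x_0,\infty)$, hence $BK\phi=0$ a.e.\ there. But $K\phi>0$ just after $x_0$, so $B$ vanishes a.e.\ on a right neighborhood of $x_0$. By (H$B$), $B=0$ a.e.\ on $[0,x_0]$. Then $\tau\phi'=\lambda\phi$ on this interval, and $\phi(x_0)>0$, a contradiction.

\emph{Step 2: $\lambda>0$.} Let $v(x)=x(L-x)$. Then $\cL v=\tau(x)(L-2x)+B(x)(1-\wp_2)x^2$ is positive on $(0,L)$ for large $L$, since $\tau=o(x)$ and $\underline B>0$. If $\lambda=0$, let $a$ be the maximum of $v/\phi$ on $[0,L]$. The function $a\phi-v$ vanishes inside $(0,L)$, which contradicts Lemma~\ref{lm:max}.

\emph{Step 3: Upper bound.} Let $V(x)=1+x$. Since $\cL V=\tau+(\wp_0-1)B$, there is $A$ such that
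\begin{equation}\label{eq:LV}\cL V\leq\tfrac\lambda2V\quad\text{on }[A,\infty).\end{equation}
Suppose that $(\phi/V)(x_1)>\max_{[0,A]}\phi/V$ for some $x_1$. For $p\in(\lambda/2,\lambda)$ close to $\lambda$, the function $\varphi_p$ satisfies the same inequality and is positive on $[0,x_1]$. It has a first zero $x_2>x_1$. The maximum $a$ of $\varphi_p/V$ on $[0,x_2]$ is then attained in $(A,x_2)$, and $aV-\varphi_p$ contradicts Lemma~\ref{lm:max}.
\end{proof}

Put $v_r(x):=\max(1,x)^r$. For $x\geq1$ and $r>\underline r$,
\begin{equation}\label{eq:Kv}
\frac{Kv_r(x)}{v_r(x)}=\int_0^1\max(z,1/x)^r\,\wp(\d z)\xrightarrow[x\to\infty]{}\wp_r .
\end{equation}
Under (H$k$) this gives
\begin{equation}\label{eq:Psi}
(\cL-\lambda)v_r=(\Psi(r)+o(1))\,v_r,\qquad\Psi(r):=B_\infty(\wp_r-1)-\lambda .
\end{equation}
The function $\Psi$ is smooth and strictly decreasing on $(\underline r,\infty)$, with $\Psi(k)=0$ and $\Psi'(k)=-\mu$. Under (H$\delta$) we fix $\eta>0$ with $2\eta<\min(\delta,k-\underline r)$, and $2\eta<k$ if $k>0$.

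\begin{proposition}\label{pr:bounds}
Under {\rm(H$k$)}, for every $\theta>0$ we have $c\,v_{k-\theta}\leq\phi\leq Cv_{k+\theta}$. If moreover {\rm(H$\delta$)} holds, then $u:=\phi/v_k$ satisfies $c\leq u\leq C$.
\end{proposition}

\begin{proof}
Let $v>0$ be locally Lipschitz on $[0,\infty)$, with $v=O(x)$ at infinity. Take $A$ so large that $\cL v_2<\lambda v_2$ on $(A,\infty)$.

Suppose that $\cL v\leq\lambda v$ on $(A,\infty)$. For $\ep>0$ the ratio $\phi/(v+\ep v_2)$ attains its maximum, and by Lemma~\ref{lm:max} it does so in $[0,A]$. Letting $\ep\to0$ gives $\phi\leq Cv$. If instead $\cL v\geq\lambda v$ on $(A,\infty)$, the same argument applied to $(v-\ep v_2)/\phi$ gives $v\leq C\phi$. With $v=v_{k\pm\theta}$ and $\theta$ small, \eqref{eq:Psi} yields the first claim.

Under (H$\delta$), the convergence~\eqref{eq:Kv} for $r=k$ has rate $O(x^{-2\eta})$. Indeed the error is at most $\wp_0x^{-k}$ if $k>0$, it is zero if $k=0$, and it is at most $\wp_{k-2\eta}x^{-2\eta}$ if $k<0$. Hence $(\cL-\lambda)v_k=O(x^{k-2\eta})$. Since $\Psi(k-\eta)>0$, we may take $v=v_k-\frac12v_{k-\eta}$ for the upper bound and $v=v_k+v_{k-\eta}$ for the lower bound.
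\end{proof}

\section{Semigroup and tagged particle}\label{sec:semigroup}

Let $X_t(x)$ be the flow of $\tau$, defined for all $t\geq0$ by $\int_x^{X_t(x)}\d y/\tau(y)=t$. Given times $0<t_1<\dots<t_m<t$ and ratios $z_1,\dots,z_m$, let $\xi$ be the path from $x$ which follows the flow and is multiplied by $z_i$ at time $t_i$. As in~\cite[Section~3]{BG17}, $T_t$ is given by the Dyson--Phillips series. In dual form, $\langle T_tf,\varphi\rangle=\e^{-\lambda t}\langle f,M_t\varphi\rangle$ with
\begin{equation}\label{eq:DP}
M_t\varphi(x)=\sum_{m\geq0}\int\varphi(\xi_t)\,\e^{-\int_0^tB(\xi_s)\d s}\prod_{i=1}^mB(\xi_{t_i-})\,\d t_i\,\wp(\d z_i).
\end{equation}

The \emph{tagged particle}, of law $\bP_x$, follows the flow and jumps from $y$ to $zy$ at rate $B(y)\phi(zy)\wp(\d z)/\phi(y)$. Its total jump rate is
\[b:=BK\phi/\phi=\lambda+B-\tau\phi'/\phi .\]
This rate is bounded on bounded sets, and $\xi_t\leq X_t(x)$, so there is no explosion. By the last expression for $b$, the law of the path on $[0,t]$ is
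\begin{equation}\label{eq:path}
\frac{\phi(\xi_t)}{\phi(x)}\,\e^{-\lambda t-\int_0^tB(\xi_s)\d s}\prod_iB(\xi_{t_i-})\,\d t_i\,\wp(\d z_i).
\end{equation}
Comparing with~\eqref{eq:DP}, we see that for $f\in\cD$ the function $\phi\,T_tf$ is the density of $\xi_t$ under $\bP_f:=\int\bP_x\,f(x)\phi(x)\,\d x$.

Set $\sigma_L:=\inf\{t\geq0:\xi_t<L\}$ and $U(x):=(1+x)/\phi(x)\geq c$.

\begin{lemma}\label{lm:mart}
Let $v\geq0$ be bounded on bounded sets and locally Lipschitz on $(0,\infty)$, and let $q\in\bR$. If $\cL v\leq(\lambda-q)v$ a.e.\ on $[A,\infty)$, then $\e^{qt}(v/\phi)(\xi_t)$, stopped at $\sigma_A$, is a supermartingale. If moreover $q>0$, $A$ is large and $\inf_{[0,A]}v>0$, then
\[\bE_x\e^{q\sigma_A}\leq Cv(x)/\phi(x).\]
\end{lemma}

\begin{proof}
The generator of $\xi$ is $\psi\mapsto\phi^{-1}(\cL-\lambda)(\phi\psi)$, so the first claim is Dynkin's formula. Applied to~\eqref{eq:LV}, with $U\geq c$, it shows that $\sigma_A<\infty$ a.s.\ for large $A$. The second claim follows by Fatou's lemma.
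\end{proof}

We use the following classical theorem~\cite[Sections~VI.1 and~VII.2]{As}. \emph{Suppose that the cycle length of a regenerative process has a nonzero absolutely continuous part and a finite exponential moment. Then the law of the process at time $t$ converges, exponentially fast in total variation, to the normalized mean occupation measure of one cycle.}

\begin{proposition}\label{pr:erg}
The tagged particle has an absolutely continuous invariant probability $\pi$, with $\int U\,\d\pi<\infty$ and
\[\|\bP_x(\xi_t\in\cdot)-\pi\|_{TV}\leq C\e^{-ct}U(x).\]
\end{proposition}

\begin{proof}
Fix $z_1$ in the support of $\wp$, with $0<z_1<1$. Since $\tau(y)/y\to0$, there are arbitrarily large $y_1$ such that $\tau(z_1y_1)\neq z_1\tau(y_1)$. Choose one for which $A:=y_1\sqrt{z_1}$ satisfies~\eqref{eq:LV} and $\inf_{[A,\infty)}B>0$. Let $H:=\inf\{t>0:\xi_t=A\}$.

From any $x<A$, the flow reaches $A$ in time at most $\int_0^A1/\tau$, and the probability of no jump meanwhile is bounded below. The particle cannot leave $(0,A)$ without hitting $A$. So $H$ has exponential tails, uniformly in $x<A$. With Lemma~\ref{lm:mart} and~\eqref{eq:LV}, this gives $\bE_x\e^{cH}\leq CU(x)$ for all $x$.

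Starting from $A$, the particle may grow to $y$, jump to $zy<A$, and return to $A$ without another jump. Then $H=\int_{zy}^y1/\tau$. The $y$-derivative $1/\tau(y)-z/\tau(zy)$ does not vanish near $(y_1,z_1)$. There, the law of $(y,z)$ on this event is equivalent to $\d y\,\wp(\d z)$. Hence $H$ has an absolutely continuous part.

The quoted theorem gives the estimate for $x=A$, with $\pi$ proportional to $\bE_A\int_0^H\delta_{\xi_t}\d t$. The strong Markov property at $H$ extends it to all $x$. The measure $\pi$ is absolutely continuous because $\tau>0$. Finally $\bE_A[U(\xi_t);t<\sigma_A]\leq\e^{-\lambda t/2}U(A)$ and $U$ is bounded on $[0,A]$, so $\int U\,\d\pi<\infty$.
\end{proof}

Define $G$ by $\pi=G\phi\,\d x$. Then $\int(1+x)G<\infty$, and we rescale $\phi$ so that $\int G=1$. The invariance of $\pi$ means that $T_tG=G$, whose derivative at $t=0$ is the weak form of $\cL^*G=\lambda G$. Theorem~\ref{th:Perron} is proved.

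Testing the law of $\xi_t$ on $[L,\infty)$ gives the left inequality below. The strong Markov property at $\sigma_L$ and Proposition~\ref{pr:erg} give the right one. For all $f\in\cD$, $L>0$ and $0\leq s\leq t$,
\begin{equation}\label{eq:sandwich}
\bP_f(\sigma_L>t)-\pi[L,\infty)\ \leq\ d_t(f)\ \leq\ \bP_f(\sigma_L>s)+C\e^{-c(t-s)}\max_{[0,L]}U .
\end{equation}

\section{The cutoff}\label{sec:cutoff}

\begin{proof}[Proof of Theorem~\ref{th:cutoff}]
\emph{Step 1: Upper bound.} Choose $h>0$ so small that $q:=(\mu-\ep/2)h<-\Psi(k+h)$. By~\eqref{eq:Psi}, Lemma~\ref{lm:mart} and Proposition~\ref{pr:bounds}, there is $A$ such that, for each $\theta\in(0,1)$,
\[\bE_x\e^{q\sigma_A}\leq Cv_{k+h}(x)/\phi(x)\leq C\max(1,x)^{(1+\theta)h}.\]
If $\log x\leq(\mu-\ep)t$, Markov's inequality gives
\[\bP_x\bigl(\sigma_A>(1-\theta)t\bigr)\leq C\exp\bigl(ht\,[(1+\theta)(\mu-\ep)-(1-\theta)(\mu-\ep/2)]\bigr).\]
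The bracket is negative for small $\theta$. Now use~\eqref{eq:sandwich} with $L=A$ and $s=(1-\theta)t$.

\emph{Step 2: Lower bound.} Choose $h>0$ so small that $k-h>\underline r$ and $q:=(\mu+\ep/3)h>\Psi(k-h)$. Let $L=\e^{\ep t/3}$, with $t$ large. By Lemma~\ref{lm:mart}, $\e^{-qs}(v_{k-h}/\phi)(\xi_s)$, stopped at $\sigma_L$, is a supermartingale. By Proposition~\ref{pr:bounds}, $v_{k-h}/\phi$ is at least $cL^{-(1+\theta)h}$ on $[0,L]$, and at most $Cx^{-(1-\theta)h}$ for $x\geq1$. So if $\log x>(\mu+\ep)t$,
\[\bP_x(\sigma_L\leq t)\leq C\exp\bigl(ht\,[\mu+\ep/3+(1+\theta)\ep/3-(1-\theta)(\mu+\ep)]\bigr).\]
The bracket is again negative for small $\theta$. Moreover $U\geq cx^{(1-k)/2}$, so $\pi[L,\infty)\leq CL^{-(1-k)/2}$. We conclude with~\eqref{eq:sandwich}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:rates}]
Data supported beyond $\e^{(\mu+\ep)t}$ show that $\|T_t-P\|\to2$. This norm is at most $2$, and it is nonincreasing since $T_{t+s}-P=T_s(T_t-P)$. This gives (i).

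By Theorem~\ref{th:cutoff}, $d_t(f)$ decays exponentially if and only if $m_f$ does, that is, if and only if $\int x^cf\phi<\infty$ for some $c>0$. Proposition~\ref{pr:bounds} then gives (ii). For (iii), divide by $m_f(\mu t)$, let $t\to\infty$, and then $\ep\to0$.

For (iv), the upper bound follows from $m_f(y)\leq\|f\|_{L^1_\psi}/w(y)$. For the lower bound, take $f$ supported where $0<\log x-(\mu+\ep)t<1$. In both cases let $t\to\infty$ and then $\ep\to0$.
\end{proof}

\section{The Gaussian profile}\label{sec:Gauss}

In this section we assume (H$k$) and (H$\delta$), and we write $\ep_L:=L^{-\eta/2}$.

\subsection{Comparison with a compound Poisson process}

Let $\bP^0_x$ be the law of the particle which follows the flow and jumps from $y$ to $zy$ at rate $B_\infty z^k\wp(\d z)$. Its total jump rate is $\beta:=B_\infty+\lambda$, and
\begin{equation}\label{eq:S}
\log\xi_t=\log x-S_t+I_t,\qquad I_t:=\int_0^t\frac{\tau(\xi_s)}{\xi_s}\,\d s .
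\end{equation}
Here $S$ is an increasing compound Poisson process, and $S_1$ has mean $\mu$ and variance $\varsigma^2$. For large $L$ we have $I_t\leq\mu t/2$ before $\sigma_L$, hence $\bE^0_x\sigma_L<\infty$.

\begin{lemma}\label{lm:occ}
For $L$ large, $x\geq L$ and $1\leq R\leq L$,
\[\bE_x\int_0^{\sigma_L}\xi_t^{-\eta}\,\d t\leq CL^{-\eta},\qquad\bP_x(\xi_{\sigma_L}<R)\leq C(R/L)^\eta .\]
The same bounds hold under $\bP^0_x$, for all $0<R\leq L$.
\end{lemma}

\begin{proof}
Since $c\leq u\leq C$, both processes have bounded jump rates. For a suitable $z_1<1$, both jump with a ratio $z\leq z_1$ at a rate bounded below, when the size is large. Apply either generator to the nonincreasing function $\max(y,z_1L)^{-\eta}$. For $y\geq L$ the result is at least
\[\bigl[c(z_1^{-\eta}-1)-\eta\tau(y)/y\bigr]y^{-\eta}\geq cy^{-\eta}.\]
The function is bounded by $(z_1L)^{-\eta}$, so Dynkin's formula gives the first bound.

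The rate of jumps from $y\geq L$ into $(0,R)$ is at most $C(R/y)^\eta$. Under $\bP^0$ this follows from $\wp_{k-\eta}<\infty$. Under $\bP$ it follows from~\eqref{eq:Kv} and from $v_k\leq R^\eta v_{k-\eta}$ on $(0,R)$. Integrating this rate up to $\sigma_L$ gives the second bound.
\end{proof}

In particular, by Markov's inequality,
\begin{equation}\label{eq:I}\bP^0_x(I_{\sigma_L}>\ep_L)\leq C\ep_L .\end{equation}

\begin{lemma}\label{lm:change}
Let $L$ be large and $x\geq L$. For every functional $F$ of the path up to $\sigma_L$ with $|F|\leq1$,
\[\bigl|u(x)\,\bE_x[F]-\bE^0_x[u(\xi_{\sigma_L})F]\bigr|\leq C\ep_L .\]
\end{lemma}

\begin{proof}
By~\eqref{eq:S}, $\prod z_i=\e^{-I_t}\xi_t/x$. So by~\eqref{eq:path}, on $\{\xi_{\sigma_L}\geq1\}$ the density of $\bP_x$ with respect to $\bP^0_x$, up to $\sigma_L$, is $\e^Zu(\xi_{\sigma_L})/u(x)$, where
\[Z=kI_{\sigma_L}+\int_0^{\sigma_L}(B_\infty-B(\xi_t))\,\d t+\sum_{t_i\leq\sigma_L}\log\frac{B(\xi_{t_i-})}{B_\infty}.\]
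By (H$\delta$) and Lemma~\ref{lm:occ}, the mean of $|Z|$ is at most $CL^{-\eta}$ under both laws. Thus the event $\{\xi_{\sigma_L}\geq1,\ |Z|\leq\ep_L\}$ has probability at least $1-C\ep_L$ under both. Since $u$ is bounded, the claim follows.
\end{proof}

Let $u_L(x):=\bE^0_xu(\xi_{\sigma_L})$. Lemma~\ref{lm:change} with $F=1$ gives $\|u-u_L\|_\infty\leq C\ep_L$. By the strong Markov property, for every stopping time $\sigma\leq\sigma_L$,
\begin{equation}\label{eq:harm}|u(x)-\bE^0_xu(\xi_\sigma)|\leq C\ep_L .\end{equation}

\subsection{The behavior of $\phi$ at infinity}

For $x\geq L$ set
\[\sigma^0:=\inf\{t:S_t>\log(x/L)\}\leq\sigma_L,\qquad O:=S_{\sigma^0}-\log(x/L).\]
We need the renewal theorem for the overshoot $O$, with $L$ fixed; see~\cite{As}. If $\wp$ is not arithmetic, $O$ converges in law as $x\to\infty$ to a distribution $\varrho$ with density at most $\beta/\mu$. Suppose that $\wp$ is arithmetic, with maximal span $\ell$. Then the total variation distance between the laws of $O$ for two sizes $x,x'$ with $\log(x/x')\in\ell\bZ$ tends to $0$ as $x,x'\to\infty$.

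\begin{proposition}\label{pr:u}
Under the assumptions of Theorem~\ref{th:Gauss}{\rm(ii)},
\begin{equation}\label{eq:flat}\lim_{L\to\infty}\ \sup_{x\geq L}\ \bE^0_x|u(\xi_{\sigma_L})-u(x)|=0 .\end{equation}
If $\wp$ is not arithmetic, then $\phi(x)\sim\phi_\infty x^k$ for some $\phi_\infty>0$.
\end{proposition}

\begin{proof}
We drive the particles issued from all initial sizes by the same process $S$. This coupling preserves their order.

\smallskip
\emph{Case 1: $\wp$ is not arithmetic.} We show that $u$ has a limit at infinity. Then~\eqref{eq:flat} follows from Lemma~\ref{lm:occ} with $R=\sqrt L$. Since $u_A\to u$ uniformly, it suffices to treat $u_A$ for a fixed large $A$. As $u$ has bounded variation on $[0,A]$, it even suffices to show that
\[h(x):=\bE^0_x\psi(\xi_{\sigma_A})\]
converges, for every nondecreasing $\psi:[0,A]\to[0,1]$.

Let $J$ be the number of jumps in $[0,\sigma_A]$. Both $J$ and $J+\psi(\xi_{\sigma_A})$ are nondecreasing functions of $x\geq A$. Indeed, when $x$ increases, either $J$ is unchanged and $\xi_{\sigma_A}$ increases, or $J$ gains at least $1$. By Wald's identity, \eqref{eq:S} and Lemma~\ref{lm:occ},
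\[\bE^0_xJ=\frac\beta\mu\,\bE^0_xS_{\sigma_A}=\frac\beta\mu\log x+O(1).\]
So $h$ is the difference of two nondecreasing functions of logarithmic growth on $[A,\infty)$. Its total variation on $[0,L]$ is thus at most $C\log L$, for $L\geq2A$.

If $I_{\sigma_L}\leq\ep_L<O$, then $\sigma_L=\sigma^0$ and $|\log(L/\xi_{\sigma_L})-O|\leq\ep_L$. By~\eqref{eq:I} and the renewal theorem, the distribution functions of $\log(L/\xi_{\sigma_L})$ and of $\varrho$ therefore differ by at most $C\ep_L$ for large $x$. Since $h(x)=\bE^0_xh(\xi_{\sigma_L})$, an integration by parts gives
\[\limsup_{x\to\infty}\Bigl|h(x)-\int h(L\e^{-y})\,\varrho(\d y)\Bigr|\leq C\ep_L\log L .\]
Letting $L\to\infty$, we obtain $\limsup h=\liminf h$.

\smallskip
\emph{Case 2: $\wp$ is arithmetic and $\tau'\leq Cx^{-\delta}$.} Let $\xi\leq\xi'$ start from $L\leq x\leq x'$, and put $\Delta:=\log(\xi'/\xi)$. This quantity has no jumps. Before the time $\sigma_L$ of the lower particle,
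\[\dot\Delta\leq\frac{\tau(\xi')-\tau(\xi)}{\xi'}\leq C\xi^{-\eta}\Delta .\]
By Lemma~\ref{lm:occ}, $\Delta_{\sigma_L}\leq2\Delta_0$ outside an event of probability at most $C\ep_L$. Applying~\eqref{eq:harm} to both particles at this time, we get
\[|u(x)-u(x')|\leq C\ep_L+\sup\bigl\{|u(y)-u(y')|:\ y\leq L,\ y\leq y'\leq\e^{2\Delta_0}y\bigr\}.\]
This inequality is trivial for $x<L$. Since $u$ is continuous on $[0,\infty)$ and $L$ is arbitrary, $u\circ\exp$ is uniformly continuous. Let $\omega$ be its modulus of continuity.

Now~\eqref{eq:harm} with $\sigma=\sigma^0$, together with~\eqref{eq:I}, gives
\[|u(x)-\bE^0_xu(L\e^{-O})|\leq C\ep_L+\omega(\ep_L).\]
By the renewal theorem, and because $L$ is arbitrary,
\[\gamma(R):=\sup\bigl\{|u(x)-u(x')|:\ x,x'\geq R,\ \log(x/x')\in\ell\bZ\bigr\}\xrightarrow[R\to\infty]{}0 .\]
Outside an event of probability at most $C\ep_L$ we have $\xi_{\sigma_L}\geq\sqrt L$ and $I_{\sigma_L}\leq\ep_L$. Since $S$ takes its values in $\ell\bZ$, we then have $|u(\xi_{\sigma_L})-u(x)|\leq\omega(\ep_L)+\gamma(\sqrt L/\e)$. This proves~\eqref{eq:flat}.
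\end{proof}

\subsection{Proof of Theorem~\ref{th:Gauss}(i)--(ii)}

Take $L=t$ and $t':=t-t^{1/4}$. Since $\max_{[0,L]}U$ grows polynomially, \eqref{eq:sandwich} gives
\begin{equation}\label{eq:s2}\bP_f(\sigma_L>t)-o(1)\leq d_t(f)\leq\bP_f(\sigma_L>t')+o(1).\end{equation}
Let $s\in\{t,t'\}$. By~\eqref{eq:S} and~\eqref{eq:I},
\[\bP^0\bigl(S_s\leq\log(x/L)\bigr)\leq\bP^0_x(\sigma_L>s)\leq\bP^0\bigl(S_s\leq\log(x/L)+1\bigr)+C\ep_L .\]
Both $\log L$ and $t-s$ are $o(\sqrt t)$. The central limit theorem for $S$ therefore yields
\[\bP^0_x(\sigma_L>s)=\Phi\Bigl(\frac{\log x-\mu t}{\varsigma\sqrt t}\Bigr)+o(1),\qquad\text{uniformly in }x>0 .\]

For $x<L$ we have $\sigma_L=0$ under both laws. For $x\geq L$, apply Lemma~\ref{lm:change} to the indicators of $\{\sigma_L>s\}$ and of its complement. Since $c\leq u\leq C$, the probabilities of each event under $\bP_x$ and $\bP^0_x$ are comparable up to $o(1)$. When~\eqref{eq:flat} holds, they are equal up to $o(1)$. Integrating against $f\phi\,\d x$ and using~\eqref{eq:s2} gives (i) and (ii). \qed

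\section{The general case}\label{sec:general}

Here we only assume (H$\tau$), (H$B$) and (H$\wp$). The functions $W_n$ are nonincreasing, left-continuous, and tend to $0$ at infinity. They satisfy $W_{n+1}\geq\wp_0W_n\geq W_n$.

\begin{lemma}\label{lm:W}
Let $0\leq q<\lambda$, $\rho_q:=1+(\lambda-q)/\underline B$ and $\rho>\max(\rho_q,\wp_0)$. For every large enough $A$, the function $h(x):=\phi(x)\,\bE_x\e^{q\sigma_A}$ satisfies
\[\forall m\geq0,\ \forall x>0,\qquad W_m(x/A)\leq C\rho^mh(x).\]
If $\wp_0>\rho_q$, then in addition $\inf h>0$.
\end{lemma}

\begin{proof}
Let $p=\lambda-q$ and $g(x):=\inf_{(0,\max(x,A)]}h$. The function $g\leq h$ is nonincreasing and positive, and equals a constant $g_0$ on $(0,A]$. For $x\geq A$, conditioning on the first jump in~\eqref{eq:path} gives
\[h(x)=\int_0^\infty\e^{-pt-\int_0^tB(X_s(x))\d s}\,(BKh)(X_t(x))\,\d t .\]
With $B_A:=\inf_{[A,\infty)}B$ we have $p\leq pB/B_A$ along the flow, and hence
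\[\int_0^{t_1}\e^{-pt-\int_0^tB(X_s(x))\d s}B(X_t(x))\,\d t\geq\frac{B_A}{B_A+p}\bigl(1-\e^{-(B_A+p)t_1}\bigr).\]
Fix $\ep>0$. Choose $t_1$ and then $A$ so large that the right-hand side exceeds $1/(\rho_q+\ep)$, and that $X_{t_1}(x)\leq\e^\ep x$ for $x\geq A$. Then $h(x)\geq Kg(\e^\ep x)/(\rho_q+\ep)$ for $x\geq A$. Since $Kg$ is nonincreasing, it follows that for all $x>0$
\begin{equation}\label{eq:g}g(x)\geq\min\Bigl(g_0,\ \frac{Kg(\e^\ep x)}{\rho_q+\ep}\Bigr).\end{equation}
As $Kg\leq\wp_0g_0$, we get $Kg(\e^\ep x)\leq\bar\rho\,g(x)$ with $\bar\rho:=\max(\rho_q+\ep,\wp_0)$. Since $K$ commutes with dilations,
\[K^mg(x)\leq\bar\rho^{\,m}g(\e^{-m\ep}x).\]

Fix $a>0$ with $w:=\wp((0,\e^{-2a}])>0$. For $\ep\leq a$ we have $w\,g(\e^{-a}x)\leq Kg(\e^\ep x)\leq\bar\rho\,g(x)$. Hence $g(\e^{-m\ep}x)\leq(\bar\rho/w)^{1+m\ep/a}g(x)$. For small $\ep$ this gives $K^mg\leq C\rho^mg$. The first claim follows because $g_0\ind_{(0,A]}\leq g\leq h$.

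If $\wp_0>\rho_q$, choose $\ep$ so small that $\gamma:=\wp((0,\e^{-\ep}])/(\rho_q+\ep)>1$. Then~\eqref{eq:g} gives $g\geq\min(g_0,\gamma g)$, which forces $g\equiv g_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dicho}]
(i) Suppose that $\|T_{t_0}-P\|\leq2-4\kappa$ for some $t_0$ and $\kappa>0$. Choose $A_1$ with $\pi[A_1,\infty)\leq\kappa$. Then $\bP_f(\xi_{t_0}<A_1)\geq\kappa$ for all $f\in\cD$, so
\begin{equation}\label{eq:down}\bP_x(\xi_{t_0}<A_1)\geq\kappa\quad\text{for a.e. }x .\end{equation}
From any starting point, the flow meets such sizes $x$ at arbitrarily small times. Hence $\bP_x(\sigma_{A_1}\leq t_0+1)\geq\kappa$ for every $x$. By the Markov property, $\sup_x\bE_x\e^{q\sigma_{A_1}}<\infty$ for some $q\in(0,\lambda)$.

Apply Lemma~\ref{lm:W} with this $q$, any $\rho>\max(\rho_q,\wp_0)$, and $A\geq A_1$. Since $h\leq C\phi$, we obtain
\begin{equation}\label{eq:low}W_m(x/A)\leq C\rho^m\phi(x)\quad\text{for all }m\text{ and }x .\end{equation}
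A path with jump ratios $z_1,\dots,z_m$ ends above $xz_1\cdots z_m$. So~\eqref{eq:path} and~\eqref{eq:down} give, for a.e.\ $x$,
\[\kappa\,\phi(x)\leq\Bigl(\max_{[0,A]}\phi\Bigr)\sum_{m\geq0}\frac{(t_0\|B\|_\infty)^m}{m!}\,W_m(x/A).\]
By~\eqref{eq:low}, for $n$ large the terms with $m>n$ contribute at most $\kappa\phi(x)/2$. Thus
\[\phi(x)\leq CW_n(x/A)\quad\text{for a.e. }x .\]
Together with~\eqref{eq:low} and left-continuity, this gives $W_m\leq C\rho^mW_n$ for all $m$. Hence $\wp_*\leq\max(\rho_q,\wp_0)$. It also gives $\inf\phi=0$, so $\inf h=0$, and Lemma~\ref{lm:W} shows that $\wp_0\leq\rho_q$. Therefore $\wp_*\leq\rho_q<1+\lambda/\underline B$, contrary to the assumption.

\smallskip
(ii) Choose $\rho$ with $\wp_*<\rho<1+\lambda/\overline B$. Note that $\rho>1$, since $W_m(1)=\wp_0^m$. Set
\[v(x):=\int_1^2\sum_{m\geq0}\rho^{-m}W_m(x/s)\,\d s .\]
By definition of $\wp_*$, we have $v(x)\leq CW_n(x/2)$ for some $n$. Lemma~\ref{lm:W} with $q=0$ then gives $v\leq C\phi$.

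The function $v$ is bounded, positive, nonincreasing and locally Lipschitz on $(0,\infty)$, and $Kv\leq\rho v$. Hence $\cL v\leq(\rho-1)Bv\leq(\lambda-q)v$ near infinity, for some $q>0$. By Lemma~\ref{lm:mart}, $\sup_x\bE_x\e^{q\sigma_A}<\infty$ for large $A$. We conclude with~\eqref{eq:sandwich}, taking $L=A$ and $s=t/2$.
\end{proof}

\section{Complementary results}\label{sec:compl}

\subsection{A non-Gaussian profile}

We prove Theorem~\ref{th:Gauss}(iii). The growth rate will be designed so that fast and slow descents end on opposite sides of a discontinuity of $B$, and so receive different weights.

\smallskip
\emph{Step 1: The coefficients.} Let $\wp=2\delta_{1/2}$, with $B=2$ on $[0,2)$ and $B=1$ on $[2,\infty)$. Whatever $\tau$ is, $\lambda=\int BG\in[1,2]$. So $\beta=1+\lambda\in[2,3]$, and $\mu=\beta\log2$.

Write $x=2^j\e^\theta$, with \emph{level} $j\in\bZ$ and \emph{phase} $|\theta|\leq\frac12\log2$. A jump lowers the level by one and keeps the phase. The flow increases the phase at speed $\tau(x)/x$. Fix a large integer $N$ and set
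\begin{gather*}
n_0=0,\qquad n_l=N^l\ \ (l\geq1),\qquad a_l=2^{-n_{l+1}},\\
\theta_0=0,\qquad\theta_l=\theta_{l-1}-a_{l-1}n_l^2 .
\end{gather*}
\emph{Block} $l\geq0$ consists of the levels $n_l<j\leq n_{l+1}$.

In block $l$, for $|\theta|\leq1/4$, we let the speed be $a_l$, with one exception. If $l\geq1$, then at level $n_l+1$ the speed is $a_{l-1}n_l^3$ for $\theta\in[\theta_l,\theta_{l-1}]$, and it returns monotonically to $a_l$ within a distance $a_l$ on each side. We take $\tau=N$ on $[0,6/5]$. On the remaining intervals we interpolate $\tau(x)/x$ between its end values, so that $\tau$ is $C^1$.

At infinity $x^{1-N}\leq\tau(x)\leq C(\log x)^3$, so the hypotheses of~\cite{BG17} hold. The equation for $\phi$ gives $\phi=\phi(0)(1+O(1/N))$ on $[0,6/5]$. Here and below, the constants in $O(\cdot)$ are absolute.

\smallskip
\emph{Step 2: Two families of paths.} Let $i\geq1$, $n=n_{i+1}$, $m=n-n_i$ and $t=n/\beta$. Take $f\in\cD$ supported at level $n$, with phases in
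\[[\theta_i-a_i(m/\beta+1),\ \theta_i-a_im/\beta].\]
Then $\Phi_t(f)\to1/2$ as $i\to\infty$.

Under $\bP^0_x$, call $E_n,\dots,E_1$ the first $n$ waiting times between jumps, in this order. They are independent and exponential with parameter $\beta$. Let $\Gamma_l$ be the sum of the $E_j$ over block $l$. Let $\Omega$ be the event that
\[\Gamma_l\leq n_{l+1}^2-1\quad(0\leq l\leq i),\qquad E_{n_l+1}\geq1/n_l\quad(1\leq l\leq i).\]
Its probability is $1-O(1/N)$. On $\Omega$ the phase stays in $[-\frac1{10},\frac1{10}]$, provided $N$ is large. Then $E_j$ is the time spent at level $j$, and $\sigma:=\sigma_{6/5}$ equals $\sum_{l\leq i}\Gamma_l$. The events
\[\Omega_-:=\{\Gamma_i<m/\beta-1\},\qquad\Omega_+:=\{\Gamma_i-E_{n_i+1}>m/\beta+1\}\]
are disjoint, and each has probability tending to $1/2$ as $i\to\infty$.

On $\Omega\cap\Omega_-$ the phase stays below $\theta_i-a_i$ in block $i$. A particle entering block $l-1$ with phase below $\theta_l$ gains at most $a_{l-1}(n_l^2-1)$ there, and so stays below $\theta_{l-1}-a_{l-1}$. By induction the phase is negative in block $0$. Thus $B=2$ during the stay at level $1$.

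On $\Omega\cap\Omega_+$ the particle reaches level $n_i+1$ with phase at least $\theta_i$. At level $n_l+1$, crossing $[\theta_l,\theta_{l-1}]$ takes a time $1/n_l$. By induction the phase is nonnegative in block $0$. Thus $B=1$ during the stay at level $1$.

\smallskip
\emph{Step 3: Their weights.} The time $\sigma$ is a.s.\ finite under both laws, since $B\geq1$ and both particles return to a bounded set. By~\eqref{eq:path}, the density of $\bP_x$ with respect to $\bP^0_x$, up to $\sigma$, is proportional to
\[Y:=\frac{\phi(\xi_\sigma)}{\phi(0)}\Bigl(\frac2\beta\Bigr)^{J-n}\e^{\int_0^\sigma(1-B(\xi_s))\d s}\prod_{t_j\leq\sigma}B(\xi_{t_j-}),\]
where $J\geq n$ is the number of jumps. Only the last jump can start from $[0,2)$, so $Y\leq3$. By Step~2,
\[Y=2\e^{-E_1}+O(1/N)\ \text{ on }\Omega\cap\Omega_-,\qquad Y=1+O(1/N)\ \text{ on }\Omega\cap\Omega_+ .\]
The variable $E_1$ is independent of $\Omega_-$, and $\bE^0[2\e^{-E_1}]=2\beta/(\beta+1)\geq4/3$. Hence, as $i\to\infty$,
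\[\bE^0_xY\geq\tfrac12+\tfrac23-O(1/N)-o(1).\]

The variance of $\sum_{l<i}\Gamma_l$ is $1/(N-1)$ times that of $\Gamma_i$. Let $t'=t-t^{1/4}$. By the central limit theorem, $\Omega\cap\Omega_-\cap\{\sigma>t'\}$ has probability $O(N^{-1/2})+o(1)$. Therefore
\[\bE^0_x[Y;\sigma>t']\leq\tfrac12+O(N^{-1/2})+o(1).\]
Dividing these two bounds and using~\eqref{eq:sandwich} with $L=6/5$, we obtain
\[\limsup_{i\to\infty}d_t(f)\leq\tfrac37+O(N^{-1/2}).\]
For large $N$ this is less than $\frac12=\lim\Phi_t(f)$. \qed

\subsection{The kernels for which the norm is always $2$}

\begin{proof}[Proof of Corollary~\ref{co:kernels}]
We have $W_m(1)=\wp_0^m$ and, for $\underline r<r<0$,
\[|r|\int_1^\infty W_m(x)\,x^{-r-1}\,\d x=\wp_r^m-\wp_0^m .\]
So $W_m\leq C\rho^mW_n$ for all $m$ implies $\rho\geq\wp_0$ and $\rho\geq\wp_r$. This gives the lower bounds on $\wp_*$.

Since $W_n(\e^y)=\wp_0^n\,\nu^{*n}[y,\infty)$, the law $\nu^{*n}$ is O-subexponential if and only if $W_{2n}\leq CW_n$. (This inequality excludes a bounded support.) If $\wp_*<\infty$, it holds for some $n\geq1$. Conversely it implies $W_{n+1}\leq CW_n$, and applying $K$ repeatedly gives $W_{n+j}\leq C^jW_n$. So (b) and (c) are equivalent.

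By Theorem~\ref{th:dicho}(i), (b) implies (a). Finally suppose that $\wp_*<\infty$, and start from $B\equiv1$. Since $\lambda>0$, there is $L$ with $\varphi_0(L)<0$. Hence $\varphi_p(L)<0$ for all $p$ in some interval $[0,p_0]$ with $p_0>0$. Replacing $B$ by $\ep>0$ on $(L,\infty)$ does not change $\varphi_p$ on $[0,L]$, so the new eigenvalue exceeds $p_0$. For small $\ep$ we have $\wp_*<1+p_0/\ep$, and Theorem~\ref{th:dicho}(ii) shows that (a) fails.
\end{proof}

\section{Conclusion and perspectives}

Under the hypotheses of~\cite{BG17}, the lack of uniform convergence in $L^1_\phi$ is a cutoff, with known location and window. Its profile is Gaussian except for some irregular growth rates with arithmetic kernels. When $B$ has a positive limit, the number $\wp_*$ decides between the value $2$ and uniform exponential convergence.

Three cases are not covered. If $B\to B_\infty$ and $\sup_{r>\underline r}\wp_r\leq1+\lambda/B_\infty\leq\wp_*$, we know that the norm is $2$, but we have no profile. If $B$ has no limit and $\wp_*<\infty$, Theorem~\ref{th:dicho} leaves open the range $1+\lambda/\overline B\leq\wp_*<1+\lambda/\underline B$. Finally, we have not treated rates with $\underline B=0$.

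\end{document}
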